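\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}

\begin{document}
\title{Nonlocality in unambiguous pure-state identification with any number of reference copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parties are to identify, without error, a shared input with one of two unknown bipartite pure states, each supplied in $N$ copies. We prove that local operations and classical communication (LOCC) fall short of the global optimum for every finite $N$, and we bound the gap from below in closed form. An LOCC protocol attains the bound whenever $N$ is at least 200 and exceeds the smaller local dimension. For two qubits the exact gap decays as $72/N^7$.
\end{abstract}
\maketitle

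\section{Introduction}
How well quantum states can be told apart depends on what is known about them and on which measurements are allowed. Observers who hold different parts of a system, and are limited to local operations and classical communication (LOCC), may do worse than a single observer who holds all of it \cite{Peres91,Bennett99}. This does not happen for two known pure states. They can be distinguished optimally by LOCC, whether the aim is perfect \cite{Walgate00}, minimum-error \cite{Virmani01}, or unambiguous \cite{Chen02,Ji05} discrimination.

In the identification problem the two states are unknown. Alice and Bob share $N$ copies of each of two random reference states on $\mathbb C^{d_a}\otimes\mathbb C^{d_b}$, together with an input equal to one of them. They may abstain from naming that one, but they must never name the wrong one. The optimal global measurement was found for qubits and $N=1$ by Bergou and Hillery \cite{Bergou05}, and in general by Hayashi, Horibe, and Hashimoto \cite{Hayashi06}. Extensions of the global problem are given in Refs.~\cite{He07,Zhou11}.

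Hayashi, Ishida, Hashimoto, and Horibe solved the local problem for $N=1$ and found that LOCC is strictly suboptimal \cite{Hayashi08,Ishida08}. They left finite $N>1$ as an open problem, and we know of no later result on it. Even the approach to $N=\infty$ needs an argument, since tomography on finitely many copies does not give an error-free protocol.

The closest work on many copies is Matsumoto's self-teleportation \cite{Matsumoto07}. Copies of an unknown bipartite pure state contain maximally entangled states that do not depend on the state \cite{MH07}. Matsumoto used them coherently to move the copies into one laboratory. His transfer is approximate, and it fails on product states.

In this paper we show that the gap is present for every finite $N$ and all $d_a,d_b\ge2$. It is at least the quantity $\Gamma_N>0$ of Eq.~(\ref{gap}), even for measurements with positive partial transpose (PPT). We then show that the LOCC gap is exactly $\Gamma_N$ if
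\begin{equation}
 N\ge200,\qquad N>\min(d_a,d_b). \label{range}
\end{equation}
The protocol builds on Matsumoto's idea, which we turn into an exact reduction to measurements on two qubits. For $N\ge2$ outside the range (\ref{range}), we prove the bound but not its attainability.

\section{Unambiguous identification and permutation symmetry}
This section fixes the notation and recalls the global solution of Ref.~\cite{Hayashi06} in the form needed later.

\subsection{Problem}
Let $d=d_ad_b$ and $n=N+1$. System 0 holds the input. Registers $R_1$ and $R_2$, of $N$ systems each, hold the copies of $\rho_1$ and $\rho_2$. These pure states are drawn independently from the unitarily invariant distribution on $\mathbb C^d$, and the input equals either with probability $1/2$. A measurement is a positive operator-valued measure (POVM) $\{E_0,E_1,E_2\}$, where outcome 0 is inconclusive.

Let $\Pi_1$ project onto the vectors symmetric within $\{0\}\cup R_1$ and within $R_2$. Let $T$ exchange the two registers, and put $\Pi_2=T\Pi_1T$. The average of $\rho^{\otimes N}$ is the symmetric projector divided by $d_N=\binom{N+d-1}{N}$. Hence the mean success probability and the no-error conditions are
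\begin{equation}
 p=\frac{\tr[E_1\Pi_1+E_2\Pi_2]}{2d_Nd_{N+1}},\qquad E_1\Pi_2=E_2\Pi_1=0 .
\end{equation}

\subsection{Block structure}
We use standard facts on the symmetric group \cite{James81}. Both $\Pi_\mu$ are supported on the space $V$ of vectors invariant under $H=S_N\times S_N$, the permutations within the registers. The irreducible representations of $S_{2N}$ that contain such a vector are $[2N-j,j]$ with $0\le j\le N$. Each contains exactly one, and $T=(-1)^j$ on it.

Including system 0 adds a box to the Young diagram. The sum of transpositions $J=\sum_{i\ne0}(0i)$ acts as the content of that box, that is, its column number minus its row number. On $V$ we have
\begin{equation}
 \Pi_\mu=\frac1n\Big(1+\sum_{i\in R_\mu}(0i)\Big),\qquad \Pi_1+\Pi_2=\frac{J+2}{n}. \label{PiJ}
\end{equation}
Thus $V=V^{(2)}\oplus V^{(3)}$. The part $V^{(3)}$ comes from the diagrams $[2N-j,j,1]$, where $J=-2$ and both $\Pi_\mu$ vanish. The part $V^{(2)}$ is a sum of \emph{blocks}, one for each copy of a representation $[2N+1-m,m]$ with $0\le m\le N$.

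A block with $m\ge1$ has a real orthonormal basis $\ket+,\ket-$, belonging to $j=m$ and $j=m-1$. On these vectors $\Pi_1+\Pi_2=1\pm c_m$, where
\begin{equation}
 c_m=1-m/n .
\end{equation}
With a suitable choice of signs, $\Pi_\mu$ projects onto $u_\mu$ and annihilates $v_\mu$, where
\begin{equation}
 u_{1,2}=\sqrt{\tfrac{1+c_m}{2}}\ket+\pm\sqrt{\tfrac{1-c_m}{2}}\ket-,\qquad
 v_{1,2}=\sqrt{\tfrac{1-c_m}{2}}\ket+\mp\sqrt{\tfrac{1+c_m}{2}}\ket- .
\end{equation}
We have $\av{u_1|u_2}=c_m$ and $Tu_1=(-1)^mu_2$. A block with $m=0$ is one-dimensional, with $u_1=u_2$.

\subsection{Global optimum}
In each block one must discriminate two pure states of overlap $c_m$, which succeeds with probability at most $1-c_m$ \cite{IDP}. In the nonorthogonal basis $u_1,u_2$, the optimal POVM has the matrix elements
\begin{equation}
 c_m\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
 (1-c_m)\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
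 (1-c_m)\begin{pmatrix}0&0\\0&1\end{pmatrix} \label{IDP}
\end{equation}
for outcomes $0,1,2$. If $D_\alpha(d)$ is the multiplicity of $[\alpha]$ in $(\mathbb C^d)^{\otimes(2N+1)}$, then \cite{Hayashi06}
\begin{equation}
 p_{\max}=\frac1{d_Nd_{N+1}}\sum_{m=1}^N\frac{m}{N+1}\,D_{[2N+1-m,m]}(d). \label{global}
\end{equation}

\section{Bound on local unambiguous identification}
Every element of an LOCC or separable POVM is PPT. We use this standard relaxation \cite{Cosentino13} to bound the success probability for all $N$.

\subsection{PPT POVM and local symmetry sectors}
Alice's space splits into representations $[\alpha]$ of $S_{2N+1}$, each tensored with a multiplicity space, and Bob's splits likewise into $[\beta]$. We call $[\alpha]\otimes[\beta]$ a \emph{sector}. The operators $\Pi_\mu$ preserve the sectors and act trivially on the multiplicity spaces.

Compress a POVM to given $\alpha,\beta$ and take the normalized partial trace over the multiplicity spaces. This gives a POVM on the sector and preserves both the PPT property and the no-error conditions. Conversely, LOCC measurements on the sectors combine into a single LOCC measurement, because $\alpha$ and $\beta$ can be measured locally.

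From now on $V$, $V^{(2)}$, and $V^{(3)}$ refer to one sector. Define its loss by
\[
 \ell_{\alpha\beta}=\sum_{\rm blocks}(1-c_m)-\tfrac12\tr[E_1\Pi_1+E_2\Pi_2]\ \ge0 .
\]
Then
\begin{equation}
 p_{\max}-p=\frac1{d_Nd_{N+1}}\sum_{\alpha,\beta}D_\alpha(d_a)D_\beta(d_b)\,\ell_{\alpha\beta}. \label{loss}
\end{equation}

Let $K_\alpha$ be the $H$-invariant subspace of $[\alpha]$. We call $K=K_\alpha\otimes K_\beta\subset V$ the \emph{core}. The compression of $E_\mu$ to the core is denoted by $F_\mu$, and its matrix elements by $F_\mu(\cdot,\cdot)$. The core is a pair of qubits when
\[
 \alpha=[2N+1-k,k],\qquad \beta=[2N+1-l,l],\qquad 1\le k,l\le N .
\]
We call this the sector $(k,l)$. In all other sectors one factor of the core has dimension at most one.

In the sector $(k,l)$ we use the product basis
\begin{equation}
 x=u_1u_1,\qquad y=u_2u_2,\qquad e=u_1u_2,\qquad e'=u_2u_1 ,
\end{equation}
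with Alice's vector written first. By Eq.~(\ref{PiJ}), a transposition $(0i)$ with $i\in R_\mu$ compresses on either qubit to $\ket{u_\mu}\bra{u_\mu}-\ket{v_\mu}\bra{v_\mu}/N$. Applying Eq.~(\ref{PiJ}) to the pair, we find that $\Pi_\mu$ compresses on the core to
\begin{equation}
 \ket{u_\mu u_\mu}\bra{u_\mu u_\mu}+\frac1N\ket{v_\mu v_\mu}\bra{v_\mu v_\mu}. \label{core}
\end{equation}

\subsection{Possible form of the POVM in the sector $(1,1)$}
This sector occurs whenever $d_a,d_b\ge2$. It decomposes as
\[
 [2N,1]\otimes[2N,1]=[2N+1]\oplus[2N,1]\oplus[2N-1,2]\oplus[2N-1,1,1],
\]
where the third term is absent for $N=1$. Since $T$ is a product of local unitaries, we may symmetrize as in Ref.~\cite{Hayashi08} and assume $E_2=TE_1T$.

Put $\psi_\pm=(u_2v_2\pm v_2u_2)/\sqrt2$. The partial transpose of $F_1$ is positive, and its diagonal element at $y$ is zero. The whole row therefore vanishes, so that $F_1(u_2v_2,v_2u_2)=0$. The singlet $\psi_-$ is an eigenvector of $T$, so $E_1$ and $E_2$ have equal expectations in it. Consequently
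\begin{equation}
 \bra{\psi_+}E_1\ket{\psi_+}=\bra{\psi_-}E_1\ket{\psi_-}\le\tfrac12 . \label{half}
\end{equation}
This is the only consequence of locality that we need.

By Eq.~(\ref{core}), both $\Pi_\mu$ annihilate $\psi_-$, which therefore spans $V^{(3)}$. Also $\Pi_2\psi_+=0$. Hence $\psi_+=\sqrt{\pi_1}\,w_1+\sqrt{\pi_2}\,w_2$, where $w_m$ is, up to sign, the vector $v_2$ of block $m$. Evaluating $\bra{\psi_+}\Pi_1\ket{\psi_+}$ in two ways gives $\sum_m\pi_m(1-c_m^2)=2c_1^2(1-c_1^2)(1+1/N)$. Together with $\pi_1+\pi_2=1$, this yields
\begin{equation}
 \pi_1=\frac{2N}{n(2N-1)},\qquad \pi_2=\frac{(N-1)(2N+1)}{n(2N-1)} .
\end{equation}

The compression of $E_1$ to $V^{(2)}$ is supported on $w_1,w_2$. Write its matrix as
\begin{equation}
 M=\diag\Big(\frac1{1+c_1},\frac1{1+c_2}\Big)-\Delta,\qquad
 \Delta_{mm}=\tau_mL_m,\qquad L_m=\frac{2c_m}{1-c_m^2}.
\end{equation}
The loss is then
\begin{equation}
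 \ell=\sum_m(1-c_m^2)\Delta_{mm}=2(c_1\tau_1+c_2\tau_2).
\end{equation}

The $T$-even parts of $w_1,w_2$ have squared norms $(1+c_1)/2$ and $(1-c_2)/2$. On the normalized even ($+$) and odd ($-$) parts, $E_0=1-E_1-TE_1T$ therefore has the matrices $C_\pm^{1/2}\Delta_\pm C_\pm^{1/2}$, where
\begin{equation}
 C_\pm=\diag(1\pm c_1,1\mp c_2),\qquad
 \Delta_+=\Delta+\diag(0,L_2),\qquad \Delta_-=\Delta+\diag(L_1,0). \label{E0}
\end{equation}
Positivity of $E_0$ and Eq.~(\ref{half}) now require
\begin{equation}
 \Delta_\pm\ge0,\qquad
 \bra{\psi_+}\Delta\ket{\psi_+}\ge\varepsilon\equiv\sum_m\frac{\pi_m}{1+c_m}-\frac12=\frac{4N^2-2N-1}{2N(4N^2-1)}. \label{constraints}
\end{equation}

\subsection{Bound on the success probability}
We show that Eq.~(\ref{constraints}) implies
\begin{equation}
 \ell\ge\frac{2r_N^2}{N+1},\qquad
 r_N=\frac{4N^2-2N-1}{(N-1)(2N+1)^2+2N^2\sqrt{2N(2N-1)}} . \label{rN}
\end{equation}
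For $N=1$ block 2 is absent, and $\ell=\frac34\Delta_{11}\ge\frac34\varepsilon=\frac18$, as claimed.

Let $N\ge2$ and put $\Lambda_m=\pi_mL_m$. Explicitly,
\[
 \Lambda_1=\frac{4N^2}{4N^2-1},\quad \Lambda_2=\frac{(2N+1)(N-1)^2}{2N(2N-1)},\quad
 \Lambda_1+\varepsilon=\frac{2N+1}{2N},\quad \Lambda_2+\varepsilon=\frac{N(2N-1)}{2(2N+1)} .
\]
Positivity of $\Delta_\pm$ gives $\tau_m\ge0$ and bounds $|\Delta_{12}|$. Equation~(\ref{constraints}) thus implies
\begin{equation}
 \sqrt{\Lambda_1\tau_1}+\sqrt{\Lambda_2(1+\tau_2)}\ge\sqrt{\Lambda_2+\varepsilon},\qquad
 \sqrt{\Lambda_1(1+\tau_1)}+\sqrt{\Lambda_2\tau_2}\ge\sqrt{\Lambda_1+\varepsilon}. \label{two}
\end{equation}
Both are equalities at $\tau_1=\tau_2=\tau$, where $\tau$ is the positive root of
\begin{equation}
 (\Lambda_1+\Lambda_2)\tau+2\sqrt{\Lambda_1\Lambda_2\tau(1+\tau)}=\varepsilon . \label{tau}
\end{equation}
Adding the two equalities with weights $\sqrt{\Lambda_1}$ and $\sqrt{\Lambda_2}$, we get
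\[
 \varepsilon/\sqrt\tau=\sqrt{\Lambda_1(\Lambda_2+\varepsilon)}+\sqrt{\Lambda_2(\Lambda_1+\varepsilon)},
\]
that is, $\tau=r_N^2/(2N-1)$. Replacing the square root in Eq.~(\ref{rN}) by $2N-1$ shows that $r_N\le1/(2N)$.

The left sides of Eq.~(\ref{two}) are concave. Hence $(\tau_1-\tau,\tau_2-\tau)$ has a non-negative inner product with both of their gradients at $(\tau,\tau)$. The vector $(c_1,c_2)$ is a non-negative combination of these gradients if
\[
 \frac{\tau}{1+\tau}\le\frac{c_1^2\Lambda_2}{c_2^2\Lambda_1}\le\frac{1+\tau}{\tau}.
\]
This holds, because the middle term equals $(2N+1)^2/(8N)$, which lies between 1 and $4N^2\le1/\tau$. Therefore $\ell\ge2(c_1+c_2)\tau$, which is Eq.~(\ref{rN}).

We insert this in Eq.~(\ref{loss}) and use $D_{[2N,1]}(d)=2N\binom{2N+d-1}{d-2}$. For every $N\ge1$ and all $d_a,d_b\ge2$, every error-free PPT measurement obeys
\begin{equation}
 p\le p_{\max}-\Gamma_N,\qquad
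 \Gamma_N=\frac{8N^2r_N^2}{(N+1)\,d_Nd_{N+1}}\binom{2N+d_a-1}{d_a-2}\binom{2N+d_b-1}{d_b-2}>0 . \label{gap}
\end{equation}

\section{Optimal LOCC protocol}
We now assume Eq.~(\ref{range}). We construct an LOCC protocol whose loss equals the bound (\ref{rN}) in the sector $(1,1)$ and is zero in every other sector.

\subsection{Reduction to the core}\label{lift}
Call a POVM on the core \emph{one-way} if it is realized by a measurement of one party followed by a measurement of the other, which may depend on the first result. We prove the following statement: \emph{any three-outcome POVM on $V$ whose compression to the core is one-way can be implemented exactly by LOCC.} The argument is symmetric in the parties, so let Alice measure first.

First we replace the POVM by an isometry. By Naimark's theorem we can embed $K_\alpha\subset{\cal A}$ and $K_\beta\subset{\cal B}$, with $\dim{\cal B}=6$, so that the one-way measurement becomes projective:
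\[
 P_\mu=\sum_iP_i^{(a)}\otimes P^{(b)}_{\mu|i}.
\]
For $\xi\in K$ the map $\sqrt{E_\mu}\,\xi\mapsto P_\mu\xi$ preserves norms. If ${\cal A}$ is large enough, it extends to an isometry $W_\mu$ from $V$ into the range of $P_\mu$. Then $W=\sum_\mu W_\mu\sqrt{E_\mu}$ is an isometry, it is the identity on $K$, and $W^\dagger P_\mu W=E_\mu$. It suffices to implement $W$.

Next we count the available entanglement. Under $H$ we have $[\alpha]=\bigoplus_{\gamma,\gamma'}[\gamma]\otimes[\gamma']\otimes M^\alpha_{\gamma\gamma'}$, with multiplicity spaces $M^\alpha_{\gamma\gamma'}$. Since the representations are real, Schur's lemma gives
\begin{equation}
 V=\bigoplus_{\gamma,\gamma'}\Phi_{\gamma\gamma'}\otimes M^\alpha_{\gamma\gamma'}\otimes M^\beta_{\gamma\gamma'} . \label{branches}
\end{equation}
Here $\Phi_{\gamma\gamma'}$ is maximally entangled of Schmidt rank $f_\gamma f_{\gamma'}$, with $f_\gamma=\dim[\gamma]$. The term $\gamma=\gamma'=[N]$ is the core.

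In any other term one of the two diagrams, say $\gamma$, differs from $[N]$. It also differs from $[1^N]$, since it has at most $\min(d_a,d_b)<N$ rows. Hence $f_\gamma\ge N-1$ \cite{James81}. The dimension of $M^\beta_{\gamma\gamma'}$ is a sum of Littlewood--Richardson coefficients $c^\beta_{\gamma^+\gamma'}$, over the at most $\sqrt{2N}+1$ diagrams $\gamma^+$ obtained by adding a box to $\gamma$. Each coefficient counts some of the $f_{\gamma'}$ lattice words of weight $\gamma'$. For $N\ge200$ it follows that
\begin{equation}
 6\dim M^\beta_{\gamma\gamma'}\le6(\sqrt{2N}+1)f_{\gamma'}\le f_\gamma f_{\gamma'} . \label{enough}
\end{equation}

We need two operations on states in a space $\bigoplus_{i=1}^q{\cal A}_i\otimes{\cal B}_i$, whose \emph{branches} $i$ are mutually orthogonal on each side.

The first is to run a different protocol in each branch. As in Ref.~\cite{Matsumoto07}, coherence is kept if the outcomes have the same distribution in all branches. This can be arranged whenever each protocol has uniformly distributed outcomes, by padding them with random numbers. Teleportation \cite{Bennett93} is such a protocol. So is the reduction of a maximally entangled state from rank $f$ to rank $f'\le f$, with Kraus operators $f'^{-1/2}\sum_{i=1}^{f'}\ket i\bra{i+j}$, $j\in\mathbb Z_f$.

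The second is \emph{merging}. Given isometries $U_i$ on ${\cal B}_i$, whose ranges may overlap, Bob measures with the Kraus operators $q^{-1/2}\sum_i\exp(2\pi{\rm i}\,ij/q)\,U_i$, $j\in\mathbb Z_q$. Alice removes the phases by a unitary on her side. The net effect is the map $\sum_iU_i$. The roles of the parties can be exchanged.

The isometry $W$ is now implemented as follows.
\begin{itemize}
\item In each branch of Eq.~(\ref{branches}) other than the core, Bob teleports $M^\beta_{\gamma\gamma'}$ to Alice. By Eq.~(\ref{enough}) they can keep a maximally entangled state of rank 6. Bob then merges these branches into one, which stays orthogonal to the core branch.
\item In this branch Alice applies $W$ in her own laboratory. The image is orthogonal to $K$, so it has one component in $K_\alpha^\perp\otimes K_\beta$ and one in ${\cal A}\otimes K_\beta^\perp$. She marks them with orthogonal flags and teleports the factor ${\cal B}$ to Bob. Counting the core, there are now three branches.
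\item Bob merges the three branches by their inclusions into ${\cal B}$. Two branches remain, $(K_\alpha\oplus K_\alpha^\perp)\otimes K_\beta$ and ${\cal A}\otimes K_\beta^\perp$, and they are still orthogonal on each side.
\item Alice merges her two copies of ${\cal A}$.
\end{itemize}
This proves the statement.

If one factor of the core has dimension at most one, every POVM on the core is one-way, so the loss can be made zero. Only the sectors $(k,l)$ remain.

\subsection{Measurement in the sector $(1,1)$}
Take $\tau_1=\tau_2=\tau$ and $\Delta_{12}=\sqrt{\tau(1+\tau)L_1L_2}$, and put
\[
 E_1=M\oplus\tfrac12\ket{\psi_-}\bra{\psi_-},\qquad E_2=TE_1T .
\]
Both $\Delta_\pm$ are positive and of rank one, so $E_0\ge0$. Since $L_m\le n$, we have $\|\Delta\|\le2n\sqrt\tau<1/2$, so $M\ge0$. This error-free POVM attains the bound (\ref{rN}), and by Eq.~(\ref{tau}) it satisfies Eq.~(\ref{half}) with equality. We show that its compression is one-way.

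The compression is real and satisfies
\begin{equation}
 F_2=TF_1T,\qquad F_1y=0,\qquad F_1\psi_-=\tfrac12\psi_-,\qquad F_1(e,e')=0 . \label{class}
\end{equation}
For any real POVM with these properties, let $z_0,z_1,z_2$ be the expectations of $F_0$ in $\ket{++}$, $\ket{+-}$, $\ket{--}$. The operator $F_0$ commutes with $T$, annihilates $\psi_-$, and obeys $F_0(x,y)=F_0(e,e')=c_1^2$. It follows that
\begin{equation}
 F_0({+-},{-+})=F_0({++},{--})=z_1,\qquad
 (1+c_1)^2z_0-2(1-c_1^2)z_1+(1-c_1)^2z_2=4c_1^2 . \label{z0}
\end{equation}
Moreover, $F_1x=(1-F_0)x$ and $F_1(e,e)=F_1(e',e')=[1-F_0(e,e)]/2$. Such a POVM is therefore determined by the pair $(z_1,z_2)$.

Each of the following one-way measurements satisfies Eq.~(\ref{class}).
\begin{itemize}
\item Both parties perform the measurement (\ref{IDP}). They report a conclusive result if there is one, and toss a coin if two conflict. This gives $(z_1,z_2)=(0,0)$.
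\item They choose $\mu\in\{1,2\}$ at random and both measure in the basis $u_\mu,v_\mu$. They report $3-\mu$ if the results differ, and 0 otherwise. This gives $\frac12(1-c_1^2,\,1+c_1^2)$, for which $z_1/z_2<1/N$.
\item They do the same, but also report $3-\mu$ on the result $v_\mu v_\mu$. This gives $\frac14(1-c_1^2,\,(1-c_1)^2)$, for which $z_1/z_2=2N+1$.
\end{itemize}

We now locate the pair belonging to our POVM. The odd part of $\psi_+$ is $c_1(\ket{+-}+\ket{-+})/\sqrt2$. Taking the expectation of $E_0$ in it by Eq.~(\ref{E0}), we obtain
\[
 2N\sqrt{z_1}=\sqrt{\Lambda_1(1+\tau)}+2N\sqrt{\Lambda_2\tau}
 =\sqrt{\Lambda_1(1+\tau)}+2Nr_N\,\frac{N-1}{2N-1}\sqrt{\frac{2N+1}{2N}} .
\]
For $N\ge200$ we have $0.997\le2Nr_N\le1$, and hence $0.55\le N^2z_1\le0.57$.

On the even subspace, $E_0$ is the projector onto block 0 plus a positive operator of rank one. Block 0 is the maximally entangled state of rank $2N$, whose overlap with both $\ket{++}$ and $\ket{--}$ is $1/\sqrt{2N}$. Thus
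\[
 \Big(z_0-\frac1{2N}\Big)\Big(z_2-\frac1{2N}\Big)=\Big(z_1-\frac1{2N}\Big)^2 .
\]
Equation~(\ref{z0}) gives $z_0\ge c_1^2-1/(4n^2)$, so the first factor exceeds $0.98$. Hence $0.5\le Nz_2\le0.502$.

The ratio $z_1/z_2$ therefore lies between $1/N$ and $2N+1$. Our pair is a non-negative combination of the last two pairs in the list, with total weight at most $4z_1/(1-c_1^2)<1$. The compression is thus a mixture of the three measurements, and is one-way.

\subsection{Distribution of overlaps in the other sectors}
Consider a sector $(k,l)\ne(1,1)$. By symmetry we may take $k\le l$. Write $c_a=c_k$ and $c_b=c_l$, and define
\[
 c=c_ac_b,\qquad s=c_a+c_b,\qquad \delta=c_a-c_b\ge0,\qquad \kappa=(1-c_a)(1-c_b)=1+c-s .
\]
The operator $\bar T=(-1)^{k+l}T$ exchanges $x$ with $y$, and $e$ with $e'$. Because $u_\mu$ is invariant under the group that defines $\Pi_\mu$, we have
\begin{equation}
 \Pi_1e=c_bx,\qquad \Pi_1e'=c_ax,\qquad \Pi_2e=c_ay,\qquad \Pi_2e'=c_by . \label{Pie}
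\end{equation}
We also use $X=(e+e')/\sqrt2$ and $Y=(e'-e)/\sqrt2$.

Let $t$ be the operator equal to $(-1)^{k+l+m}c_m$ on each block $m$, so that $\Pi_1\bar T\Pi_1=t\Pi_1$. We treat $t$ as a random variable, with $\av{f}=\bra xf(t)\ket x$, and put $t_+=\max(t,0)$. We need four properties of its distribution.

The first concerns the support. If one irreducible representation of a symmetric group occurs in the tensor product of two others, the three numbers of boxes below the first row obey the triangle inequalities \cite{Murnaghan38}. Thus $l-k\le m\le\min(k+l,N)$, which means
\begin{equation}
 \max(s-1,1/n)\le|t|\le1-\delta . \label{support}
\end{equation}
The block $m=0$ requires $k=l$, so $t=-1$ does not occur.

Second, $\av t=\av{x|y}$ and $\av{t^2}=\bra x\Pi_2\ket x$. By Eq.~(\ref{core}), the mean and the variance are
\begin{equation}
 \av t=c,\qquad \sigma^2=\frac{(1-c_a^2)(1-c_b^2)}N=\frac{\kappa(1+c+s)}N\le\frac{2(1+c)\kappa}{N}. \label{var}
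\end{equation}

Third, define $\omega\ge0$ by $\av{|t|}=c+\omega$, so that $\av{2t_+}=2c+\omega$. Then
\begin{equation}
 \omega\le\sqrt{c^2+\sigma^2}-c\le\min\Big(\frac{\sigma^2}{2c},\frac34\kappa\Big). \label{omega}
\end{equation}
The bound $\frac34\kappa$ is equivalent to $(1+c+s)/N\le\frac32c+\frac9{16}\kappa$. This inequality is affine in each of $c_a,c_b\in[1/n,N/n]$, so only the corners need checking. If $c_a=c_b$, the right side exceeds $1/2$. At the other corners $s=1$ and $c=\kappa=N/n^2$, and the two sides are at most $2.01/N$ and at least $2.04/N$.

Fourth, define $\eta$ by $s^2\av{(1+t)^{-1}}=s-\eta$. Then
\begin{equation}
 0\le\eta\le\frac{s\kappa}{1+c}. \label{eta}
\end{equation}
The upper bound is Jensen's inequality. The lower bound is the only place where $(k,l)\ne(1,1)$ is used, and we prove it in the rest of this subsection.

By Eq.~(\ref{Pie}), $(\Pi_1+\Pi_2)X=s(x+y)/\sqrt2$. On the $\bar T$-even part of $V^{(2)}$ we have $\Pi_1+\Pi_2=1+t$. The component of $X$ in $V^{(2)}$ therefore has squared norm $s^2\av{(1+t)^{-1}}$. On the other hand, $\|X\|^2=1+c$ and $X=(x+y)/\sqrt2-\sqrt{2\kappa}\,\ket{--}$. If $Q$ is the projector onto $V^{(3)}$, it follows that
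\[
 \kappa+\eta=2\kappa\bra{--}Q\ket{--}.
\]
We must show that $\bra{--}Q\ket{--}\ge1/2$.

For $i\in R_1$ and $i'\in R_2$, form the signed sum of the six permutations of $\{0,i,i'\}$. Let $\Omega$ be the sum of these operators over all $N^2$ pairs. On $V$, the three-cycles in $\Omega$ add up to $J^2-2N-(N-1)J$. The content formula gives $\sum_{i,i'}(ii')=N^2-j(2N+1-j)$. Hence
\[
 \Omega=(J+1)(J-2N)+j(2N+1-j).
\]
This vanishes on $V^{(2)}$ and equals $\Omega_j=(j+1)(2N+2-j)$ on $[2N-j,j,1]$. The numbers $\Omega_j$ increase with $j$ for $j\le N$.

Put $k'=k-1$, $l'=l-1$, and $j_0=k'+l'\ge1$. In Alice's vector $\ket-$, both $(0i)$ and $(0i')$ have expectation $1-\xi_a$, and $(ii')$ has expectation $1-\rho_a$, where
\[
 \xi_a=\frac{2N+1-k'}{2N},\qquad \rho_a=\frac{k'(2N+1-k')}{N^2}.
\]
Each three-cycle has expectation $1-\xi_a-\rho_a/2$, because the signed sum vanishes on a two-row representation. The same holds for Bob with $l'$. Multiplying the local expectations, we find
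\[
 \bra{--}\Omega\ket{--}=N^2\big(\xi_a\rho_b+\rho_a\xi_b-\tfrac12\rho_a\rho_b\big)=\frac{U}{2N^2},
\]
where $U=(2N+1-k')(2N+1-l')(Nj_0-k'l')$. By the triangle inequality for $S_{2N}$, the vector $\ket{--}$ contains only $j\le\min(j_0,N)$. It therefore suffices to prove $U\ge N^2\Omega_{\min(j_0,N)}$.

For $j_0=1$ this is an equality. For $2\le j_0\le N$, the quantity $U$ decreases with $k'l'\le j_0^2/4$ at fixed $j_0$, so that
\[
 U\ge(2N+1-j_0/2)^2\cdot\tfrac34Nj_0\ge2N(2N+2-j_0)\cdot\tfrac12N(j_0+1)=N^2\Omega_{j_0}.
\]
For $j_0>N$, put $g=\sqrt{(N-k')(N-l')}$, which lies in $[1,(N-1)/2]$. Then $g(N+1+g)\le N^2$, and
\[
 U\ge(N+1+g)^2(N^2-g^2)\ge(N+2)(N+1)N^2=N^2\Omega_N .
\]
This proves Eq.~(\ref{eta}).

\subsection{Measurement in the other sectors}
We first give a one-way POVM on the core, and then extend it to a POVM on $V$ with zero loss.

Let $\kappa_a=(1-c_a)c_b$ and $\kappa_b=c_a(1-c_b)\ge\kappa_a$. The POVM depends on non-negative parameters $\zeta,h_0,h_1,h_2$ with
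\begin{equation}
 h_0+h_1+h_2=\kappa,\qquad 2\zeta\le\min(\omega,\,h_1,\,2\kappa_b). \label{param}
\end{equation}
Alice performs the measurement (\ref{IDP}), and Bob continues as follows.
\begin{itemize}
\item If her result is 0, he also performs the measurement (\ref{IDP}). He replaces a conclusive result by 0 with probability $\zeta/\kappa_b$.
\item If her result is 1, he measures $\{B_\mu/(1-c_a)\}$, whose matrix elements in the basis $u_1,u_2$ are given by
\[
 B_0=\begin{pmatrix}\omega-\zeta&\zeta\\ \zeta&\zeta+h_0\end{pmatrix},\quad
 B_1=\begin{pmatrix}\kappa_a+\kappa-\omega+\zeta&\kappa_a-\zeta\\ \kappa_a-\zeta&\kappa_a-\zeta+h_1\end{pmatrix},\quad
 B_2=\begin{pmatrix}0&0\\0&h_2\end{pmatrix}.
\]
\item If her result is 2, he does the same with the labels 1 and 2 exchanged in both the basis and the outcomes.
\end{itemize}
The $B_\mu$ add up to $1-c_a$ times the Gram matrix of Bob's basis. They are diagonally dominant by Eqs.~(\ref{omega}) and (\ref{param}), and hence positive. The resulting POVM satisfies $F_2=\bar TF_1\bar T$ and $F_1y=0$, and
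\begin{align}
 &F_0(x,x)=c+\omega,\qquad F_0(x,y)=c,\qquad F_0(x,e)=F_0(x,e')=c+\zeta,\nonumber\\
 &F_0(e,e)=c+2\zeta+h_0,\qquad F_0(e,e')=c,\label{F}\\
 &F_1(e,e)=\kappa_a-\zeta+h_1,\qquad F_1(e',e')=\kappa_b-\zeta+h_2,\qquad F_1(e,e')=0 .\nonumber
\end{align}

For the extension we introduce a further parameter $\lambda\ge0$ and the quantities
\[
 \varphi(t)=\frac{s+\lambda(1-t)}{1+t},\qquad
 \nu=\Big\langle\frac{2t_+}{1+t}\Big\rangle,\qquad
 G=\Big\langle\frac{2t_+(1-t)}{1+t}\Big\rangle=2\nu-2c-\omega .
\]
We require
\begin{equation}
 \av{2t_+\varphi}=s\nu+\lambda G=2c+2\zeta . \label{match}
\end{equation}
Define linear maps $A_\mu$ on the formal direct sum $V^{(2)}\oplus\mathbb Ce\oplus\mathbb Ce'$ by the following table, where $\chi$ is any vector in the range of $\Pi_1$:
\[
\begin{array}{c|ccc}
 &A_0&A_1&A_2\\ \hline
 \chi&\sqrt{|t|}\,\chi&\sqrt{1-|t|}\,\chi&0\\
 \bar T\chi&\ {\rm sgn}(t)\sqrt{|t|}\,\chi\ &0&\sqrt{1-|t|}\,\chi\\
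 e&\sqrt{t_+}\,\varphi\,x&\ (c_b-t_+\varphi)(1-|t|)^{-1/2}x\ &\ (c_a-t_+\varphi)(1-|t|)^{-1/2}x\\
 e'&\sqrt{t_+}\,\varphi\,x&(c_a-t_+\varphi)(1-|t|)^{-1/2}x&(c_b-t_+\varphi)(1-|t|)^{-1/2}x
\end{array}
\]
If $t=1$ occurs, then $c_a=c_b=\varphi(1)$, and we read the quotients there as zero.

By Eq.~(\ref{Pie}), the form $\sum_\mu A_\mu^\dagger A_\mu$ agrees with the inner product of $V$ whenever one argument lies in $V^{(2)}$. By Eqs.~(\ref{F}) and (\ref{match}), $A_0^\dagger A_0$ agrees with $F_0$ whenever one argument is $x$ or $y$. Completeness and the no-error conditions then give the same agreement for $\mu=1,2$.

Let $Z_\mu$ be the form equal to $F_\mu-A_\mu^\dagger A_\mu$ on the span of $e,e'$, and zero whenever an argument lies in $V^{(2)}$. Suppose that every $Z_\mu$ is positive. The positive forms $E_\mu=A_\mu^\dagger A_\mu+Z_\mu$ then add up to the inner product of $V$. In particular they vanish on any formal combination that is zero in $V$, so they define a POVM on $V^{(2)}+K$. We assign the rest of $V$ to outcome 0. This POVM has the compression $F_\mu$, and the first two rows of the table show that it makes no error and has zero loss.

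It remains to make $Z_0$ and $Z_1$ positive, since $Z_2$ is the mirror image of $Z_1$. Put
\begin{equation}
 I=\av{2t_+\varphi(1-\varphi)}\le\av{2t_+(1-\varphi)}=\omega-2\zeta . \label{I}
\end{equation}
In the basis $X,Y$ we have $Z_0=\diag(I+h_0,\,2\zeta+h_0)$. We choose $h_0=\max(-I,0)$, which makes it positive.

To evaluate $Z_1$ we use the identities
\[
 \frac{s-2t_+\varphi}{1-|t|}=\frac{s-2\lambda t_+}{1+t},\qquad
 2t_+\varphi^2+\frac{(s-2t_+\varphi)^2}{1-|t|}=\frac{s^2+2\lambda^2t_+(1-t)}{1+t}.
\]
We also use $\av{\delta^2/(1-|t|)}\le\delta\le1-c-\kappa$, where the first step follows from Eq.~(\ref{support}). The result is
\begin{align}
 2Z_1(X,X)&=\kappa+\eta-\lambda^2G-\max(I,0),\nonumber\\
 2Z_1(Y,Y)&\ge\kappa-2\zeta-h_0,\label{Z1}\\
 2Z_1(X,Y)&=\Theta-(h_1-h_2),\qquad \Theta=\delta\eta/s+\lambda\delta\nu .\nonumber
\end{align}
Equation~(\ref{support}) gives $\delta\nu\le G$. With Eq.~(\ref{eta}), we obtain
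\begin{equation}
 0\le\Theta\le\frac{1-c}{1+c}\,\kappa+\lambda G . \label{Theta}
\end{equation}

\subsection{Choice of the parameters}
Suppose first that $s\nu\ge2c$. We take $\lambda=0$ and $2\zeta=s\nu-2c$. By Eq.~(\ref{support}), $0\le\varphi\le1$ wherever $t>0$, so $I\ge0$ and $h_0=0$. Equation~(\ref{I}) gives $2\zeta\le\omega\le\frac34\kappa$, and $\nu\le1$ gives $2\zeta\le\kappa_a+\kappa_b\le2\kappa_b$.

Choose $h_1-h_2=\max(\Theta,4\zeta-\kappa)$, which lies in $[0,\kappa]$. Then Eq.~(\ref{param}) holds. The off-diagonal element in Eq.~(\ref{Z1}) has modulus at most $r=\max(4\zeta-\kappa,0)$. The diagonal elements are at least $\kappa/4+2\zeta\ge2r$ and $\kappa-2\zeta\ge r/2$. Hence $Z_1\ge0$.

Suppose next that $s\nu<2c$. On the support (\ref{support}), concavity gives $2t_+/(1+t)\ge(nt+1)/(n+1)$. We average this inequality with and without a factor $1-t$. Using $\sigma^2\le(1-c)^2/N$, we find
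\begin{equation}
 \nu\ge\frac{nc+1}{n+1},\qquad
 G\ge\frac{(nc+1)(1-c)-n\sigma^2}{n+1}\ge(1-c)\frac{n^2c-1}{n^2-1}. \label{G}
\end{equation}
For $k=l=N$ the first bound gives $s\nu\ge2c$, so that sector has already been covered. In all other sectors $n^2c\ge2$, and hence $G\ge c(1-c)/2>0$.

We take $\zeta=0$ and $\lambda=(2c-s\nu)/G$. Then $(s+2\lambda)G=4c-s(2c+\omega)\le4c(1-c)$, because $s\ge2c$. Thus $s+2\lambda\le8$. By Eq.~(\ref{match}), $-I\le\av{2t_+(\varphi-z)^2}$ for every constant $z$. Taking $z=\varphi(c)$ and using $2t_+/(1+t)^2\le1/2$, we get
\begin{equation}
 h_0\le\frac{(s+2\lambda)^2\sigma^2}{2(1+c)^2}\le\frac{64\kappa}N\le0.32\kappa . \label{h0}
\end{equation}

The tangent to $1/(1+t)$ at $t=c$ gives $2t_+/(1+t)\ge2t(1+2c-t)/(1+c)^2$. Averaging it and using Eq.~(\ref{var}), we obtain
\begin{equation}
 \lambda G=2c-s\nu\le\kappa\Big(\frac{2c}{1+c}+\frac4N\Big). \label{lG}
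\end{equation}
In particular $\Theta\le1.02\kappa$, by Eq.~(\ref{Theta}). We claim further that
\begin{equation}
 \lambda^2G\le0.66\kappa,\qquad \lambda^2G+\omega\le0.99\kappa . \label{l2G}
\end{equation}
If $c\le1/50$, Eq.~(\ref{lG}) and $\lambda\le4$ give $\lambda^2G\le0.24\kappa$, while $\omega\le0.75\kappa$. If $c>1/50$, Eqs.~(\ref{omega}), (\ref{G}), and (\ref{lG}) give
\[
 \omega\le0.26\kappa,\qquad G\ge0.998\,c(1-c),\qquad \lambda G\le1.51\,\frac{2c\kappa}{1+c}.
\]
Since $\kappa\le(1-\sqrt c)^2$, the substitution $w=(1-\sqrt c)/(1+\sqrt c)$ then yields
\[
 \frac{\lambda^2G}{\kappa}\le2.29\,\frac{4c\,w}{(1+c)^2}\le2.29\,w(1-w^2)^2\le0.66 .
\]
This proves Eq.~(\ref{l2G}).

Finally choose $h_1-h_2=\min(\Theta,\kappa-h_0)$. Then Eq.~(\ref{param}) holds, and the off-diagonal element in Eq.~(\ref{Z1}) has modulus at most $0.02\kappa+h_0$. If $I\ge0$, this is $0.02\kappa$, and the diagonal elements are at least $0.01\kappa$ and $\kappa$. If $I<0$, it is at most $0.34\kappa$, and the diagonal elements are at least $0.34\kappa$ and $0.68\kappa$. In both cases $Z_1\ge0$.

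\subsection{Optimal local identification probability}
The protocol is now complete. Alice and Bob measure their Young diagrams and then implement the POVM of the observed sector by the method of Sec.~\ref{lift}. Only the sector $(1,1)$ contributes to Eq.~(\ref{loss}), and its loss equals the bound (\ref{rN}). In the range (\ref{range}) the LOCC, separable, and PPT optima therefore coincide, and
\begin{equation}
 p^{\rm L}_{\max}=p_{\max}-\Gamma_N ,
\end{equation}
with $p_{\max}$ and $\Gamma_N$ given by Eqs.~(\ref{global}) and (\ref{gap}).

Since $2Nr_N\to1$, the exact gap at fixed dimensions behaves as
\begin{equation}
 p_{\max}-p^{\rm L}_{\max}\sim\frac{2^{d_a+d_b-3}\,[(d_ad_b-1)!]^2}{(d_a-2)!\,(d_b-2)!}\;N^{-(2d_ad_b-d_a-d_b+3)}\qquad(N\to\infty).
\end{equation}
For two qubits this is $72/N^7$.

At the other end, Eq.~(\ref{gap}) gives $\Gamma_1=(d_a^2-1)(d_b^2-1)/[36d(d+1)]$. This is the exact gap found in Ref.~\cite{Hayashi08}, equal to $1/80$ for two qubits, so the bound is also tight at $N=1$. For two qubits and $N=2$, it shows that the gap is at least $2.3\times10^{-3}$.

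\section{Concluding remarks}
No finite number of reference copies removes the nonlocality of unambiguous identification, even if all PPT measurements are allowed. For large $N$ we have found the gap exactly. It comes from a single pair of local Young diagrams, where both conclusive outcomes must draw on the same singlet, as expressed by Eq.~(\ref{half}). The global optimum tends to the mean success probability for two known states \cite{Hayashi06}. Our result shows that strictly error-free LOCC protocols reach the same limit.

The threshold 200 comes from the estimates in Sec.~IV and has not been optimized. We have not determined the optimum for $2\le N<200$. Nor have we done so for $2\le N\le\min(d_a,d_b)$, where totally antisymmetric registers give further branches without entanglement. The reduction of Sec.~\ref{lift} does not use the no-error conditions. It may therefore help with the conjecture that minimum-error identification can be performed optimally by LOCC for every $N$ \cite{Ishida07}.

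\end{document}
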